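# A short elementary count of sum-free sets with a forbidden sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haviv proved that there are $\Theta(2^{n/3})$ sum-free sets $A\subseteq\{1,\dots,n\}$ for which $2n+1$ is not a sum of elements of $A$. We give a short proof that uses no outside results. It covers the stronger form of the theorem, in which only sums of at most five elements are forbidden. It also yields an asymptotic formula with exponentially small relative error.

## 1. Introduction

Write $[p,q]$ for the set of integers from $p$ to $q$, and $[n]=[1,n]$. Let $kA$ be the set of sums of $k$ elements of $A$, with repetition allowed. The set $A$ is *sum-free* if $A\cap 2A=\emptyset$. Throughout,
$$f=2n+1 .$$

Call $A\subseteq[n]$ **good** if it is sum-free and $f\notin 3A\cup4A\cup5A$. The condition $f\notin A\cup 2A$ holds automatically. Let $g_n$ be the number of good subsets of $[n]$. Let $h_n$ be the number of sum-free sets $A\subseteq[n]$ with $f\notin kA$ for every $k$. Clearly $h_n\le g_n$.

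**Theorem 1** (Haviv [8, Theorems 1.3 and 3.7]). *Both $h_n$ and $g_n$ are $\Theta(2^{n/3})$.*

### Previous work

The only earlier proof of Theorem 1 that I know of is Haviv's. It has two main parts.

- The first shows that most good sets lie almost entirely in the top third of $[n]$. It uses Freiman's $3k-4$ theorem [5], Green's arithmetic removal lemma [6], and the hypergraph container theorem of Balogh, Morris and Samotij [3].
- The second counts the remaining sets to within a constant factor. It uses Janson's inequality, a bound on integer partitions from [1], and the Green–Morris theorem on the number of sets with small sumset [7].

Related counts for numerical semigroups, which are closed under addition rather than sum-free, go back to Backelin [2]. These include asymptotic formulas whose constants depend on a residue class; see also Li [10].

### What is new

The main contribution is a proof of Theorem 1 that needs none of the six tools above. It also bypasses Haviv's robust stability theorem [8, Theorem 1.2], which we do not reprove.

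Call a good set **low** if it has an element that is at most $(n+1)/2$. Let $\ell_n$ be the number of low subsets of $[n]$. The proof has four short steps.

1. All good sets lie in $2^{o(n)}$ containers of size at most $n/3+o(n)$. This takes one maximal choice and one double count.
2. A low set has at most $4n/13+1$ elements. This follows by pairing off the elements of a few intervals.
3. Since $4/13<1/3$, the ratio $\ell_n/2^{n/3}$ is exponentially small.
4. Translation by $2$ gives $g_n\le 2g_{n-3}+\ell_n$.

The recurrence in step 4 replaces the whole constant-factor count in [8]. It is also nearly an equality, which gives the following sharpening of Theorem 1. Put
$$\rho=(31/32)^{1/200}<1 .$$

**Theorem 2.** *There are constants $\kappa_0,\kappa_1,\kappa_2>0$ such that, for $n\equiv j\pmod 3$, both $h_n$ and $g_n$ equal $(\kappa_j+O(\rho^n))\,2^{n/3}$.*

### Sources of the ideas

Encoding a container by a small, greedily chosen subset is the method of Kleitman and Winston [9] and Sapozhenko [12]. Campos [4] and Liu, Mattos and Szabó [11] used hypergraph containers to enclose a set $A$ in a container of size about $|2A|/2$. Here that factor $1/2$ comes directly from translating by the smallest and largest elements of $A$.

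Inequality (2) below adapts the pigeonhole argument of [8, Theorem 3.1]. Counting by disjoint forbidden configurations is standard and appears in [8, Lemma 3.16]. Reductions by translation appear in [8, Corollary 3.13] and, for semigroups, in [10, Section 2.2]. No result from these papers is assumed.

## 2. Containers

**Lemma 3.** *There is a family of $2^{o(n)}$ subsets of $[n]$, each of size at most $n/3+o(n)$, such that every good set is contained in one of them.*

*Proof.* Put $t=\lceil n^{1/3}\rceil$ and $s=t^2$. There are $2^{o(n)}$ sets with fewer than $2s$ elements, and each can serve as its own container. So let $A$ be good with $|A|\ge 2s$. Let $W$ consist of its $s$ smallest elements $u_1<\dots<u_s$ and its $s$ largest elements $v_1<\dots<v_s$.

Choose $F\subseteq A$ to maximize $|F+W|-t|F|$, and put $Y=F+W\subseteq 2A$. Comparing $F$ with $\emptyset$ gives $t|F|\le|Y|\le 2n$. Comparing $F$ with $F\cup\{a\}$ gives
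$$|(a+W)\setminus Y|\le t\qquad\text{for every }a\in A. \tag{1}$$
Define
$$X=\{x\in[n]:\ u_s<x<v_1,\ \ x\notin Y,\ \ f-x\notin Y,\ \ |(x+W)\setminus Y|\le t\}.$$
For $a\in A$, neither $a$ nor $f-a$ lies in $2A$. Together with (1), this shows that $A\subseteq W\cup X$.

We take $W\cup X$ as the container of $A$. It is determined by $W$ and $F$, which are subsets of $[n]$ of size $O(n^{2/3})$. Hence only $2^{o(n)}$ containers arise. It remains to bound $|X|$.

The sets $X$, $Y$, $f-X$, $f-Y$ are pairwise disjoint subsets of $[2n]$. Indeed, $X$ misses $f-X$ because $X\subseteq[n]$, and $Y$ misses $f-Y$ because $f\notin4A$. The other pairs are disjoint by the definition of $X$. Therefore
$$|X|+|Y|\le n. \tag{2}$$

For each $i$, the set $u_i+X$ lies strictly below $u_i+v_i$ and the set $v_i+X$ lies strictly above it. So these two translates are disjoint. Counting the pairs $(x,w)\in X\times W$ with $x+w\in Y$ gives
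$$(2s-t)|X|\ \le\ \sum_{i=1}^{s}\Big(|(u_i+X)\cap Y|+|(v_i+X)\cap Y|\Big)\ \le\ s|Y| .$$
Thus $|Y|\ge(2-1/t)|X|$, and (2) gives $|X|\le n/(3-1/t)$. Hence $|W\cup X|\le n/3+o(n)$. ∎

## 3. Low sets are small

If $p\le q$ are integers and $S$ is a set of integers with $p+q\notin 2S$, then
$$2\,|S\cap[p,q]|\le q-p+1. \tag{3}$$
This holds because the reflection $x\mapsto p+q-x$ maps $S\cap[p,q]$ injectively into $[p,q]\setminus S$.

**Lemma 4.** *Every low set $A\subseteq[n]$ satisfies $|A|\le 4n/13+1$.*

*Proof.* Let $m=\min A\le(n+1)/2$ and $M=\max A$. Put
$$B=A\cup(A+m),\qquad C=B\cup(A+M).$$
The set $A$ is disjoint from both translates, since it is sum-free. The two translates meet only in $m+M$. Hence $|B|=2|A|$ and $|C|=3|A|-1$.

We have $2B\subseteq 2C\subseteq 2A\cup3A\cup4A$. As $A$ is good and $M\in A$, neither $f$ nor $f-M$ lies in $2B$ or $2C$.

Since $M\notin 2A$, applying (3) to $A\subseteq[0,M]$ gives
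$$2|A|\le M+1. \tag{4}$$
Next, $B\subseteq[m,n+m]$ and $m\le n+1-m\le f-M-m$. So $B$ is covered by the two intervals
$$[m,\ f-M-m]\quad\text{and}\quad[n+1-m,\ n+m],$$
whose endpoints add up to $f-M$ and $f$ respectively. Applying (3) to each gives
$$4|A|=2|B|\le(f-M-2m+1)+2m=f-M+1. \tag{5}$$

Finally, we apply (3) to $C\subseteq[0,2M]$, using an interval whose endpoints add up to $f-M$.

- If $3M\le f$, then $C\subseteq[0,f-M]$, so $6|A|-2\le f-M+1$. Adding (4) gives $8|A|\le f+4=2n+5$.
- If $3M>f$, then $C\subseteq[f-3M,2M]$, so $6|A|-2\le 5M-f+1$. Adding five times (5) gives $26|A|\le 4f+8=8n+12$.

In both cases $|A|\le 4n/13+1$. ∎

## 4. Low sets are rare

**Lemma 5.** $\ell_n=O(\rho^n\,2^{n/3})$.

*Proof.* Each low set has a minimum $m\le(n+1)/2$ and a container $D$ from Lemma 3. At most $n\cdot2^{o(n)}=2^{o(n)}$ pairs $(m,D)$ arise in this way. Fix one of them. We count the good sets $A$ with $m\in A\subseteq D$.

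Call $E\subseteq D$ an *obstruction* if $|E|\le5$ and $E\cup\{m\}$ is not good. Subsets of good sets are good, so $\{m\}$ is good and obstructions are nonempty. Take a maximal collection $E_1,\dots,E_r$ of pairwise disjoint obstructions, and let $R=D\setminus(E_1\cup\dots\cup E_r)$.

A set that is not good has a subset of at most five elements that is not good. By maximality, $R\cup\{m\}$ is therefore good, and hence low. Put $\alpha=4n/13+1$. Lemma 4 gives
$$|D|-5r\le|R|\le\alpha .$$

A good set containing $m$ contains none of the disjoint sets $E_i$. So the number of choices for $A$ is at most
$$2^{|D|}\prod_{i=1}^r\big(1-2^{-|E_i|}\big)\ \le\ 2^{|D|}\Big(\frac{31}{32}\Big)^{r}\ \le\ 2^{|D|}\Big(\frac{31}{32}\Big)^{(|D|-\alpha)/5}.$$
The last expression increases with $|D|$, and $|D|\le n/3+o(n)$. Since $\frac15\big(\frac13-\frac4{13}\big)=\frac1{195}$, summing over the pairs $(m,D)$ gives
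$$\ell_n\le 2^{n/3+o(n)}\Big(\frac{31}{32}\Big)^{n/195}=O(\rho^n\,2^{n/3}).\qquad∎$$

## 5. Proof of Theorem 1

We use the following observation.

> $(*)$ If all elements of $A\subseteq[n]$ exceed $n/2$ and $2n+1\notin3A$, then $A$ is sum-free and $2n+1\notin kA$ for every $k$. In particular, $A$ is good.

Indeed, any two elements sum to at least $n+1$, so any four or more sum to at least $2n+2$.

**Lower bound.** By $(*)$, every subset of $[\lceil 2(n+1)/3\rceil,n]$ is counted by $h_n$. Hence
$$g_n\ge h_n\ge 2^{\lfloor (n+1)/3\rfloor}.$$

**Upper bound.** Let $n\ge4$, and let $A\subseteq[n]$ be good but not low. Put
$$A'=\{x-2:\ x\in A,\ x\ne n\}.$$
The elements of $A'$ exceed $(n-3)/2$ and are at most $n-3$. Moreover $2(n-3)+1=f-6\notin3A'$, because $f\notin 3A$. By $(*)$ with $n-3$ in place of $n$, the set $A'$ is a good subset of $[n-3]$.

The map $A\mapsto A'$ is at most two-to-one, so
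$$g_n\le 2g_{n-3}+\ell_n. \tag{6}$$
Put $\gamma_n=g_n/2^{n/3}$. By (6) and Lemma 5,
$$\gamma_n\le\gamma_{n-3}+O(\rho^n).$$
Since $\sum\rho^n$ converges, $\gamma_n$ is bounded. Thus $h_n\le g_n=O(2^{n/3})$. ∎

## 6. Proof of Theorem 2

We reverse the translation. Let $n\ge4$, and let $A'$ be a subset of $[n-3]$ that is good but not low, both with respect to $n-3$. Consider the two sets
$$A'+2\qquad\text{and}\qquad (A'+2)\cup\{n\}.$$
All their elements exceed $(n+1)/2$. A sum of three elements that uses $n$ therefore exceeds $f$. A sum of three elements that does not use $n$ differs from $f$, because $f-6\notin3A'$. By $(*)$, both sets are good subsets of $[n]$.

Since $A'+2\subseteq[n-1]$, all the sets obtained in this way are distinct. Hence
$$g_n\ge2(g_{n-3}-\ell_{n-3}).$$
Together with (6) and Lemma 5, this gives $|\gamma_n-\gamma_{n-3}|=O(\rho^n)$. So along each residue class $n\equiv j\pmod3$, the sequence $\gamma_n$ has a limit $\kappa_j$, and $\gamma_n=\kappa_j+O(\rho^n)$. The lower bound in Theorem 1 shows that $\kappa_j>0$.

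Finally, by $(*)$, every good set that is not low is counted by $h_n$. Thus $g_n-\ell_n\le h_n\le g_n$, and Lemma 5 gives the same formula for $h_n$. ∎

## References

1. N. Alon, J. Balogh, R. Morris and W. Samotij, A refinement of the Cameron–Erdős conjecture, *Proc. London Math. Soc.* 108 (2014), 44–72.
2. J. Backelin, On the number of semigroups of natural numbers, *Math. Scand.* 66 (1990), 197–215.
3. J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, *J. Amer. Math. Soc.* 28 (2015), 669–709.
4. M. Campos, On the number of sets with a given doubling constant, *Israel J. Math.* 236 (2020), 711–726.
5. G. A. Freiman, The addition of finite sets I, *Izv. Vyssh. Uchebn. Zaved. Mat.* (1959), no. 6, 202–213.
6. B. Green, A Szemerédi-type regularity lemma in abelian groups, with applications, *Geom. Funct. Anal.* 15 (2005), 340–376.
7. B. Green and R. Morris, Counting sets with small sumset and applications, *Combinatorica* 36 (2016), 129–159.
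8. I. Haviv, Sum-free sets of integers with a forbidden sum, arXiv:1812.09594 (2018).
9. D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.
10. S. Li, Counting numerical semigroups by Frobenius number, multiplicity, and depth, arXiv:2208.14587 (2022).
11. D. Liu, L. Mattos and T. Szabó, On the number of sets with small sumset, arXiv:2407.04492 (2024).
12. A. A. Sapozhenko, On the number of independent sets in extenders, *Discrete Math. Appl.* 11 (2001), 155–161.
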